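\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[allcolors=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sk}{\mathcal{S}_{2,\infty}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\holes}{%
  \draw[fill=gray!20] (-1,2) circle (0.62);  \node at (-1,2) {\scriptsize$a_1$};
  \draw[fill=gray!20] (-1,-2) circle (0.62); \node at (-1,-2) {\scriptsize$a_2$};
  \draw[fill=gray!20] (1,0) circle (0.62);   \node at (1,0) {\scriptsize$a_3$};
  \draw[red,dashed] (0,3)--(0,4.2) node[right] {$\ell$};
  \draw[red,dashed] (0,-3)--(0,-4.2);}
\newcommand{\smoothed}{%
  \draw[very thick] (-2,3)--(0,3)--(0,1.4)--(0.4,1)--(2,1)--(2,-1)--(0.4,-1)
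     --(0,-0.6)--(0,0.6)--(-0.4,1)--(-2,1)--cycle;
  \draw[very thick] (-2,-1)--(-0.4,-1)--(0,-1.4)--(0,-3)--(-2,-3)--cycle;}

\title[A Counterexample with Two Crossings]{Kauffman Bracket Skein Module of the
Connected Sum of Handlebodies: A Counterexample with Two Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakshi and Przytycki showed that a presentation announced in 2000 for the Kauffman
bracket skein module of the connected sum of two handlebodies lacks relations unless
both are solid tori. We give a short proof of their theorem. Sweeping one strand around
the connected sum sphere changes both crossings of a certain two-crossing knot, and the
four Kauffman states of this knot then display a missing relation. The argument treats
all genera at once, and it also recovers the original relation.
\end{abstract}

\maketitle

\section{Introduction}

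Skein modules, due to Przytycki \cite{Prz91} and independently to Turaev \cite{Tur},
extend the polynomial invariants of links from $S^3$ to all oriented $3$-manifolds. We
work over $R=\mathbb{Z}[A^{\pm1}]$. The {\bf Kauffman bracket skein module} $\Sk(M)$ of
an oriented $3$-manifold $M$ is the $R$-module spanned by the isotopy classes of
unoriented framed links in $M$, the empty link included, subject to
\[
L_+=AL_0+A^{-1}L_\infty
\qquad\text{and}\qquad
L\sqcup\bigcirc=(-A^2-A^{-2})L .
\]
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_+$, and $L_0$ is the
one that joins the regions swept out when the overstrand is turned counterclockwise.

Przytycki \cite{Prz00} proved that, over $\mathbb{Q}(A)$, the skein module of a connected
sum is the tensor product of the skein modules of the summands. Over $R$ he announced the
following description for handlebodies $H_n$ and $H_m$ of genera $n,m\geq1$. The manifold
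$H_n\#H_m$ arises from $H_{n+m}$ by attaching a $2$-handle along the boundary of a
separating disc $D$. Write $i$ for the inclusion.

\begin{statement}[{\cite[Theorem 7.1]{Prz00}}]\label{statement}
The map $i_*$ identifies $\Sk(H_n\#H_m)$ with $\Sk(H_{n+m})/\I$, where $\I$ is generated
by one sliding relation $z-A^6u(z)$ for each basis multicurve $z$ that cannot be moved
off $D$.
\end{statement}

The submodule $\I$ is defined in Section~\ref{sliding}. Bakshi and Przytycki
\cite[Theorem 4.1]{BP} proved that Statement~\ref{statement} is false when $n+m\geq3$,
because $\ker i_*$ is strictly larger than $\I$. Bakshi, L\^e, and Przytycki \cite{BLP}
recently proved that it is true when $n=m=1$.

The proof in \cite{BP}, the only one we know, expands two six-crossing braids in the
$14$-dimensional Temperley--Lieb algebra $TL_4$, subtracts the results, reduces the
difference by the two-strand sliding relations, and closes it up in $H_3$. In this paper
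we replace that computation by one isotopy of a knot with two crossings.

The ingredients have precedents. Sweeping a strand around a sphere is a classical move.
Belletti and Detcherry \cite[Section 4.1]{BD}, building on work of Przytycki
\cite[Section 4]{Prz99} and Veve, obtain $(A^4-1)$-torsion from a separating torus by
comparing a curve that passes over two strands with one that passes under them. Our
Equation~\eqref{states} is the same local expansion. The leading term argument of
Lemma~\ref{span} is the last step of the proof in \cite{BP}, and we prove it in full.
Our contribution is to observe that the two-crossing move, performed on the connected
sum sphere, already gives a relation outside $\I$.

\section{Preliminaries}

The only result about skein modules that we quote is the standard basis theorem. All
diagrams carry the blackboard framing.

\begin{theorem}[{\cite[Theorem 3.1]{Prz99}}]\label{basis}
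For an oriented surface $F$, the $R$-module $\Sk(F\times[-1,1])$ is free. A basis $B$ is
given by the isotopy classes of multicurves in $F$ without contractible components, the
empty multicurve included.
\end{theorem}

From now on $F\subset\mathbb{R}^2$ is a large disc centred at the origin with $n+m$
holes, and $\ell=F\cap\{x=0\}$ is an arc with $n$ holes on one side and $m$ on the other.
In $S^3=\mathbb{R}^3\cup\{\infty\}$ put
\[
H_{n+m}=F\times[-1,1],\qquad D=\ell\times[-1,1],\qquad \Sigma=\{x=0\}\cup\{\infty\}.
\]
The sphere $\Sigma$ meets $H_{n+m}$ in $D$, and the rest of $\Sigma$ thickens to a
$2$-handle attached along $\partial D$. So the union of $H_{n+m}$ with a thin
neighbourhood of $\Sigma$ is a copy of $H_n\#H_m$ inside $S^3$, with connected sum sphere
$\Sigma$.

\section{Handle Sliding Relations}\label{sliding}

For $z\in B$, let $|z|$ be the least number of points in which a representative of $z$
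meets $\ell$. This number is even, since $\ell$ separates $F$. Let $\sigma_j$ be the
braid generator whose resolution is $A\cdot\mathrm{Id}+A^{-1}e_j$, where $e_j$ is the
cap and cup on the strands $j$ and $j+1$.

\begin{definition}[\cite{Prz00,BP}]
Let $z\in B$ with $|z|=k\geq2$, drawn so that it crosses a thin strip around $\ell$ in
$k$ parallel strands. Form $u(z)$ by replacing these strands with the braid
$\sigma_1\cdots\sigma_{k-1}\sigma_{k-1}\cdots\sigma_1$, in which the top strand encircles
the others. Then $\I$ is the $R$-span of the elements
\[
r_z=z-A^6u(z),
\]
one for each such $z$.\footnote{In \cite{Prz00,BP}, $\I$ is called an ideal. The
arguments of \cite{BP,BLP} treat it as this submodule. Remark~\ref{ideal} deals with the
literal reading.}
\end{definition}

The element $r_z$ records the slide of the top strand over the $2$-handle, so
$\I\subseteq\ker i_*$. Recall that the \emph{span} of a nonzero Laurent polynomial is its
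highest exponent minus its lowest, and that spans add under multiplication.

\begin{lemma}\label{span}
Every nonzero element of $\I$, written in the basis $B$, has a nonzero coefficient of
span at least $8$.
\end{lemma}

\begin{proof}
Let $|z|=k\geq2$ and resolve the $2k-2$ crossings of $u(z)$. Choosing $\mathrm{Id}$ at
every crossing gives $A^{2k-2}z$. Any other state contains some $e_j$, and the parallel
copy of $\ell$ running between that cap and cup meets the state in only $k-2$ points.
Hence
\begin{equation}\label{leading}
r_z=(1-A^{2k+4})z+\big(\text{a combination of $z'\in B$ with $|z'|<k$}\big).
\end{equation}
Given a nonzero sum $\sum c_zr_z$, choose $z$ with $c_z\neq0$ and $k=|z|$ maximal. By
\eqref{leading}, $z$ occurs in no other summand. Its coefficient is therefore
$c_z(1-A^{2k+4})$, which has span at least $2k+4\geq8$.
\end{proof}

\section{Counterexample to Statement \ref{statement}}

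Let $n,m\geq1$ and $n+m\geq3$. One side of $\ell$ then contains at least two holes. As
the conclusion of Lemma~\ref{span} does not distinguish the sides, we may call it the
left side. Arrange the holes so that the three squares
\[
Q_1=[-2,0]\times[1,3],\qquad Q_2=[-2,0]\times[-3,-1],\qquad Q_3=[0,2]\times[-1,1]
\]
contain exactly one hole each. Let $a_j$ be the curve around the hole in $Q_j$. Let
$[a_1a_3]$, $[a_2a_3]$, and $[a_1a_2a_3]$ be the curves around $Q_1\cup Q_3$,
$Q_2\cup Q_3$, and $Q_1\cup Q_2\cup Q_3$. Juxtaposition denotes disjoint union.

\begin{theorem}[Bakshi--Przytycki]\label{main}\leavevmode
\begin{enumerate}
\item $\Sk(H_2\#H_1)\neq\Sk(H_3)/\I$.
\item More generally, $\Sk(H_n\#H_m)\neq\Sk(H_{n+m})/\I$ for all $n,m\geq1$ with
$n+m\geq3$.
\end{enumerate}
As in \cite{BP}, the inequality means that $\ker i_*\neq\I$. Explicitly,
\[
\xi=(A^2-A^{-2})\big(a_2[a_1a_3]-a_1[a_2a_3]\big)
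\]
belongs to $\ker i_*$ and not to $\I$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\begin{scope}
  \holes
  \draw[very thick] (-0.3,1)--(-2,1)--(-2,3)--(0,3)--(0,-3)--(-2,-3)--(-2,-1)--(-0.3,-1);
  \draw[very thick] (0.3,1)--(2,1)--(2,-1)--(0.3,-1);
  \node at (0,-5.1) {$K_+$};
\end{scope}
\begin{scope}[xshift=7cm]
  \holes
  \draw[very thick] (0,1.3)--(0,3)--(-2,3)--(-2,1)--(2,1)--(2,-1)--(-2,-1)--(-2,-3)
     --(0,-3)--(0,-1.3);
  \draw[very thick] (0,0.7)--(0,-0.7);
  \node at (0,-5.1) {$K_-$};
\end{scope}
\begin{scope}[xshift=15cm]
  \holes \smoothed
  \node at (0,-5.1) {$a_2[a_1a_3]$};
\end{scope}
\begin{scope}[xshift=22cm]
  \holes
  \begin{scope}[yscale=-1] \smoothed \end{scope}
  \node at (0,-5.1) {$a_1[a_2a_3]$};
\end{scope}
\end{tikzpicture}
\caption{The knots $K_\pm$ and two of their four states}
\label{knots}
\end{figure}

\begin{proof}
The boundaries of the three squares form one closed curve. It has two double points,
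$(0,\pm1)$, where the segment $\alpha=\{0\}\times[-3,3]$ of $\ell$ crosses two horizontal
strands. Let $K_+$ be the knot in which $\alpha$ passes over both strands, and $K_-$ the
knot in which it passes under both (Figure~\ref{knots}).

\smallskip
\emph{The framed knots $K_+$ and $K_-$ are isotopic in $H_n\#H_m$.}
Place both in $F\times\{0\}$, except that $\alpha$ is bent inside $D$, with its ends
fixed, up to an arc $\alpha_+$ or down to an arc $\alpha_-$. The circle
$\alpha_+\cup\alpha_-$ divides the sphere $\Sigma$ into two discs. The rest of the knot
meets $\Sigma$ only at the two points $(0,\pm1,0)$, and both lie in the disc contained
in $D$. Pushing $\alpha_+$ across the other disc carries $K_+$ to $K_-$.

This isotopy takes place in $S^3$, so it preserves the self-linking number, which
determines the framing. Both diagrams have writhe $0$, because the two horizontal strands
run in opposite directions. Hence the framings agree.

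\smallskip
\emph{The element $\xi$ belongs to $\ker i_*$.}
At each crossing, one smoothing joins the two squares that touch there and the other
separates them. In $K_+$ the joining smoothing has coefficient $A$ at the upper crossing
and $A^{-1}$ at the lower one. In $K_-$ these coefficients are exchanged. Thus, in
$\Sk(H_{n+m})$,
\begin{equation}\label{states}
K_\pm=A^{\pm2}a_2[a_1a_3]+A^{\mp2}a_1[a_2a_3]+a_1a_2a_3+[a_1a_2a_3].
\end{equation}
So $\xi=K_+-K_-$, and $i_*(\xi)=0$.

\smallskip
\emph{The element $\xi$ does not belong to $\I$.}
The multicurves $a_2[a_1a_3]$ and $a_1[a_2a_3]$ lie in $B$. They are distinct, since only
the first has a component surrounding just the hole in $Q_2$. Therefore $\xi\neq0$ and
its two nonzero coefficients have span $4$. By Lemma~\ref{span}, $\xi\notin\I$.
\end{proof}

The following remarks are not needed for the proof.

\begin{remark}
The isotopy is supported near $\Sigma$, so we may add to both knots a small curve $a_3$
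inside $Q_3$. This gives $(A^4-1)\big(a_1a_3[a_2a_3]-a_2a_3[a_1a_3]\big)=0$ in
$\Sk(H_n\#H_m)$, which is the relation found in \cite{BP}.
\end{remark}

\begin{remark}\label{ideal}
Statement~\ref{statement} also fails if $\I$ is taken to be the left, right, or two-sided
ideal generated by the $r_z$ in the skein algebra of $F$, because such an ideal is not
contained in $\ker i_*$. Put $y=[a_1a_3]$ and $\mu=-A^2-A^{-2}$. From
$\sigma_1^2=A^2\,\mathrm{Id}+(1-A^{-4})e_1$ we get
\[
yr_y=r_yy=A^2(1-A^4)(a_1a_3y-\mu y^2).
\]
Join the holes in $Q_1$ and $Q_3$ to the outer boundary of $F$ by arcs that miss $\ell$
and cross $y$ once each. Opposite full twists along the two discs over these arcs define
a homeomorphism of $H_{n+m}$ that extends to $H_n\#H_m$. Viewed in $S^3$, it takes $y^2$
to the $0$-framed trivial link, and $a_1a_3y$ to a connected sum of two Hopf links with
framings $1$, $-1$, and $0$. The image of $a_1a_3y-\mu y^2$ thus has Kauffman bracket
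$\mu(A^4+A^{-4})^2-\mu^3\neq0$, and so $i_*(yr_y)\neq0$.
\end{remark}

\section{Future Directions}

The knots $K_\pm$ need three holes, in agreement with the equality $\ker i_*=\I$ for
$H_1\#H_1$ proved in \cite{BLP}. For $n+m\geq3$, an arc can be swept around $\Sigma$ in
the same way past any even number of strands. It would be interesting to extract from
these relations a description of $\ker i_*$ as explicit as the one in \cite{BLP}.

\end{document}
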